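\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\Ae}{\mathcal A^e}
\newcommand{\Me}{\mathcal M^e}
\newcommand{\Be}{\mathcal B^e}
\newcommand{\E}{\mathcal E}
\newcommand{\Kb}{\overline K}

\begin{document}

\title[The cone conjecture for rationally connected total spaces]{The relative cone conjecture for rationally connected total spaces}
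\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)\to S$ be a klt Calabi--Yau fibration of any relative dimension. Assuming the existence of good minimal models, we prove the relative cone conjecture when $X$ is rationally connected, with no hypothesis on the fibers. More generally, we reduce the conjecture to the image of a general fiber in the maximal rationally connected quotient $R$ of $X$. It follows that a klt pair has finitely many minimal models whenever $\kappa(R)\geq\dim R-2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal models of a klt pair are Calabi--Yau fibrations over a single canonical model. They correspond to the chambers of a relative movable cone, and their contractions correspond to the faces of these chambers. There can be infinitely many chambers. Following Morrison \cite{Mor93}, Kawamata \cite{Kaw97} and Totaro \cite{Tot10} predicted that this is always explained by symmetry. We use the following form of their prediction.

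\begin{conjecture}[The cone conjecture]\label{conj}
Let $f\colon(X,\Delta)\to S$ be a $\qq$-factorial klt pair with $K_X+\Delta\equiv_S0$.
\begin{enumerate}
\item The group $\PsAut(X/S,\Delta)$ has finitely many orbits of Mori chambers and Mori faces in $\Me(X/S)$.
\item For every small $\qq$-factorial modification $X_0$ of $X$ over $S$, the action of $\Aut(X_0/S,\Delta_0)$ on $\Ae(X_0/S)$ has a rational polyhedral fundamental domain.
\item The cone $\Me(X/S)$ is the union of the translates of one rational polyhedral cone. If its closure contains no line, then it has a rational polyhedral fundamental domain.
\end{enumerate}
\end{conjecture}

Part (1) is the geometric cone conjecture. When the movable cone contains a line, the usual statement also asks for a convex fundamental domain. In that case we only construct one that is a finite union of rational polyhedral cones. Such degenerate cones are studied in \cite{III}.

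Unconditional progress on the relative conjecture has come from restricting the fibers. Kawamata treated threefolds over a positive-dimensional base \cite{Kaw97}. Filipazzi, Hacon and Svaldi treated terminal fibrations of relative dimension one \cite{FHS}, and Li and Zhao those of relative dimension two \cite{LZ,Li23}. Moraga and Stark proved (1) for all klt pairs of relative dimension at most two \cite{MS24}. In these works one knows the conjecture for the generic fiber and spreads it out. This stops in relative dimension three, where the conjecture for the fiber is open.

In the absolute case, Xu \cite{Xu26} recently proved the conjecture for rationally connected Calabi--Yau pairs under the following assumption.

\begin{assumption}\label{gmm}
Every projective log canonical pair of dimension at most $\dim X$ with pseudo-effective log canonical divisor has a good minimal model.
\end{assumption}

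This is classical up to dimension three. A proof in all dimensions has been announced by OpenAI; see \cite[\S1]{Xu26} and also \cite{Ab26}. \emph{Assumption~\ref{gmm} is in force throughout the article.}

We restrict the total space instead of the fibers.

\begin{theorem}\label{thm:rc}
Conjecture~\ref{conj} holds, in every relative dimension, when $X$ is rationally connected.
\end{theorem}

The fibers in Theorem~\ref{thm:rc} may be simply connected Calabi--Yau manifolds of any dimension, and nothing is assumed about their cones. The variety $X$ need not carry any global Calabi--Yau structure. For instance, the theorem applies to the universal family of anticanonical complete intersections in any Fano manifold, as long as the linear systems are free. The case where $S$ is a point is Xu's theorem, which we use.

To state the general result, let $X\dashrightarrow R$ be the maximal rationally connected (MRC) fibration of a smooth projective model of $X$. We call the closure of the image in $R$ of a very general fiber of $f$ the \emph{shadow} of $f$.

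\begin{theorem}\label{thm:main}
Let $f\colon(X,\Delta)\to S$ be as in Conjecture~\ref{conj}, with shadow $I$. Then $\kappa(I)=0$. If the cone conjecture holds for a minimal model of $I$, then it holds for $(X/S,\Delta)$. In particular, it holds if $\dim I\leq2$ or if $I$ is birational to an abelian variety.
\end{theorem}

Thus the hypothesis of \cite{MS24}, relative dimension at most two, is only needed modulo the rational curves of the total space. These curves are allowed to be transverse to the fibers. Moraga and Stark deduced finiteness of minimal models when $\kappa(X,\Delta)\geq\dim X-2$. We obtain a criterion that does not involve the Kodaira dimension of the pair.

\begin{corollary}\label{cor:models}
Let $(X,\Delta)$ be a projective klt pair, and let $R$ be the base of the MRC fibration of $X$. If $\kappa(R)\geq\dim R-2$, then $(X,\Delta)$ has finitely many minimal models up to isomorphism.
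\end{corollary}

The cone conjecture is hard to transport along maps, because automorphisms neither lift nor descend. We therefore replace it with an inequality that mentions neither the group nor the boundary. It is modeled on Hermite's bound for the minimum of a quadratic form, and its use here follows Voronoi's reduction theory. The proof has four steps:
\begin{enumerate}
\item show that, over a function field, big divisors of bounded volume and bounded negative part form finitely many orbits;
\item deduce that the cone conjecture for the generic fiber is equivalent to the Hermite inequality;
\item prove the inequality by an induction that alternately removes a rationally connected factor from the fiber and enlarges the fiber by a part of the base; and
\item pass from the generic fiber to $X/S$.
\end{enumerate}
Step 1 is carried out in Section~\ref{sec:fin}, using \cite{Bir23} and work of Serebrennikov in the form given in \cite{Xu26}. Steps 2 and 3 occupy Section~\ref{sec:gen}. Step 4, in Section~\ref{sec:rel}, extends the arguments with translations in \cite{Kaw97,Li23,MS24}.

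\section{Preliminaries}

Varieties are normal and quasi-projective over $\cc$ unless another field is named.

\subsection{Cones and pairs}
As in \cite{MS24}, $\Ae\subseteq\Me\subseteq\Be$ denote the effective nef cone, the effective movable cone and the effective cone. An SQM is a small $\qq$-factorial modification. We write $D\preceq D'$ if $D'-D$ is pseudo-effective, and $D=P_\sigma(D)+N_\sigma(D)$ for Nakayama's decomposition \cite{Nak04}.

The condition $K_X+\Delta\equiv_S0$ is a rational affine condition on the coefficients of $\Delta$. We can therefore perturb them to rational numbers, keeping the support and the equalities among them. This does not change the groups in Conjecture~\ref{conj}. From now on $\Delta$ is rational, so that $K_X+\Delta\sim_{\qq,S}0$.

The letter $K$ denotes the function field of a complex variety, possibly $\cc$. A \emph{CY pair over $K$} is a geometrically integral, projective, $\qq$-factorial klt pair $(F,\Delta)$ with $K_F+\Delta\sim_\qq0$. The minimal model program applies to it by spreading out and \cite[Theorem 2.12]{HX13}. As an abstract scheme, $F_{\Kb}$ is isomorphic to a very general closed fiber of a spreading out. So results over $\cc$ apply to $F_{\Kb}$.

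A \emph{terminalization} is a $\qq$-factorial crepant model extracting exactly the finitely many exceptional divisors of log discrepancy at most one. On a fixed klt variety, the Cartier indices of $\qq$-Cartier Weil divisors are bounded. In particular, on a $\qq$-factorial klt variety the Weil divisors form a lattice in $N^1$.

\subsection{The structure of klt Calabi--Yau pairs}
We collect the results that we quote.

\begin{theorem}\label{thm:quoted}
Let $(Z,\Delta)$ be a complex projective klt pair with $K_Z+\Delta\sim_\qq0$.
\begin{enumerate}
\item \cite{MW} There is a finite quasi-\'etale cover $\nu\colon P\times\tilde Y\to Z$, where $P$ is rationally connected, $\tilde Y$ is canonical with $K_{\tilde Y}\sim0$, and $\nu^*\Delta$ is pulled back from a klt Calabi--Yau boundary on $P$.
\item \cite{Amb05,JXu} The group $\Aut^0(Z,\Delta)$ is an abelian variety, and its natural map to $\Alb(Z)$ is an isogeny.
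\item \cite[Theorem 1.3]{Xu26} If $Z$ is $\qq$-factorial and rationally connected, then the cone conjecture holds for $(Z,\Delta)$.
\item \cite[Corollaries 1.4 and 1.6]{Bir23} Fix the dimension, the coefficients of $\Delta$, and $v>0$. There is an $m$ such that $|mN|\neq\emptyset$ for every big Weil divisor $N$. If $N$ is nef and big, $\vol(N)\leq v$ and $N'\in|mN|$, then the couples $(Z,\Supp(\Delta+N'))$ form a bounded family.
\item \cite[Theorem 2.8]{Xu26} Suppose that $Z$ is $\qq$-factorial, and let a projective family of pairs over a base $B$ of finite type be given. There is a morphism $B'\to B$ of finite type such that the family is trivial over each connected component of $B'$, and the image contains every point whose fiber is isomorphic to $(Z,\Delta)$ in codimension one.
\end{enumerate}
\end{theorem}

The base of a contraction from a klt Calabi--Yau pair carries a klt Calabi--Yau boundary \cite[Theorem 4.1]{Amb05}. After an SQM of the source and a birational modification of the base, the contraction becomes a \emph{good fibration} \cite[\S2.5]{MS24}. This means that the base is $\qq$-factorial and no divisor is mapped to a subset of codimension at least two.

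\subsection{Covering by polyhedral cones}

\begin{theorem}[{\cite[Theorem 3.8, Proposition 4.1, Application 4.14]{Loo14}}]\label{thm:loo}
Let $C$ be a closed convex cone with nonempty interior and containing no line. Let $\Gamma$ be a group preserving $C$ and a lattice, and let $C^+$ be the convex hull of the rational points of $C$.
\begin{enumerate}
\item If $\Pi\subseteq C$ is rational polyhedral and $\Gamma\cdot\Pi$ contains the interior of $C$, then $\Gamma\cdot\Pi=C^+$, and $C^+$ has a rational polyhedral fundamental domain.
\item If $\Pi,\Pi'\subseteq C^+$ are polyhedral, then there are only finitely many distinct cones $\gamma\Pi\cap\Pi'$ with $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

We also use the decomposition into Shokurov polytopes \cite[\S2]{LZ}. A rational polyhedral cone $\Pi\subseteq\Be(X/S)$ is a finite union of rational polyhedral cones $\Pi_i$, such that the effective divisors in $\Pi_i$ have a common good minimal model $X\dashrightarrow X_i$. Moreover, the classes in $\Pi$ have only finitely many ample models. The next lemma is known in various forms \cite{LZ,GLSW}.

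\begin{lemma}\label{lem:cover}
Let $\Gamma=\PsAut(X/S,\Delta)$. If $\Be(X/S)=\Gamma\cdot\Pi$ for a rational polyhedral cone $\Pi$, then Conjecture~\ref{conj} holds. The same is true for CY pairs over $K$.
\end{lemma}

\begin{proof}
Suppose that $\Pi_i$ contains a class that is ample on an SQM $X_0$. Then $X_i\to X_0$ is a small morphism, hence an isomorphism, and $\Pi_i$ lies in the chamber of $X_0$. Every chamber has such a translate, so there are finitely many orbits of chambers.

For each $i$ such that $\Pi_i$ meets a translate of the ample cone of $X$, choose $\gamma_i\in\Gamma$ with $\Pi_i\subseteq\gamma_i\Ae(X/S)$. Let $\Pi_X$ be the sum of the cones $\gamma_i^{-1}\Pi_i$. If $H$ is ample and $\gamma H\in\Pi_i$, then $\gamma_i^{-1}\gamma$ preserves the ample cone, so it is an automorphism. Hence $\Aut(X/S,\Delta)\cdot\Pi_X$ contains the ample cone.

Effective nef divisors are semiample, so they are positive combinations of rational nef classes. Theorem~\ref{thm:loo} now shows that $\Aut(X/S,\Delta)\cdot\Pi_X=\Ae(X/S)$, and it gives (2) for $X$. The same argument applies to every SQM.

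A Mori face is determined by a class in its relative interior, and classes in the relative interior of one face of $\Pi_X$ define the same contraction. This proves (1). The sum of the cones $\Pi_{X_0}$ over representatives of the chambers proves (3), by Theorem~\ref{thm:loo} again. The union of the fundamental domains of these chambers is a fundamental domain for $\Me(X/S)$, possibly nonconvex.
\end{proof}

\section{Finiteness of polarizations}\label{sec:fin}

In this section we prove the finiteness statement that will supply pseudo-automorphisms.

\begin{proposition}\label{prop:fin}
Let $(F,\Delta)$ be a CY pair of dimension $n$ over $K$, and let $v>0$. Consider the big Weil divisors $L$ such that $\vol(L)$ and all coefficients of $N_\sigma(L)$ are at most $v$. Their numerical classes form finitely many $\PsAut(F,\Delta)$-orbits.
\end{proposition}

\begin{proof}
Let $\phi\colon F\dashrightarrow Z$ be the ample model of $L$. Put $N=\phi_*L$ and $\Delta_Z=\phi_*\Delta$. The map $\phi$ is crepant, $N$ is an ample Weil divisor with $N^n\leq v$, and $L=\phi^*N+N_\sigma(L)$.

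\medskip\noindent\textit{Step 1:} For some $r>0$, all the $rN$ are Cartier and the triples $(Z,\Delta_Z,\mathcal O(rN))$ form finitely many isomorphism classes over $\Kb$.

\medskip
We work over $\Kb$. By Theorem~\ref{thm:quoted}(4), the pairs $(Z,\Delta_Z)$ are fibers of a projective family of finite type. It has a relatively very ample divisor $A$ for which $\Supp N'$ has bounded degree, where $N'\in|mN|$.

After stratification and base change, the family has a simultaneous terminalization \cite[Proposition 2.9]{Xu26}. The terminalization of each $(Z,\Delta_Z)$ is isomorphic in codimension one to that of $(F,\Delta)$. By Theorem~\ref{thm:quoted}(5), these fibers occur in finitely many connected trivial families. In each of them, the numerical class of the pullback of $A$ is constant, and this class determines the contraction to $Z$. So there are finitely many triples $(Z,\Delta_Z,[A])$.

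In particular, $rN$ is Cartier for a fixed $r$. Write $N'=\sum a_iD_i$ with $D_i$ prime. Then
\[
a_ir^{1-n}\leq a_iD_i\cdot N^{n-1}\leq mv .
\]
Thus $N$ has bounded degree with respect to $A$, which leaves finitely many numerical classes. Enlarge $r$ so as to kill the torsion of the N\'eron--Severi groups. By Theorem~\ref{thm:quoted}(2), $\Aut^0(Z,\Delta_Z)$ acts transitively on the line bundles algebraically equivalent to an ample one. This finishes Step 1.

\medskip\noindent\textit{Step 2:} The triples form finitely many isomorphism classes over $K$.

\medskip
Fix one triple, and let $G$ be its automorphism group. This group is affine, and its identity component lies in an abelian variety, so it is finite. For a second triple that is geometrically isomorphic to the first, let $T$ be the Galois set of isomorphisms between the two. It has $|G(\Kb)|$ elements.

Choose a smooth variety $U$ with function field $K$ over which a log resolution of $(F,\Delta)$ spreads out to a log smooth family $(W,\Delta_W)\to U$. Here $\Delta_W$ is the crepant sub-boundary, and we arrange that $K_W+\Delta_W\sim_\qq0$. The variety $U$ does not depend on $L$. We claim that $T$ is unramified at every prime divisor of $U$.

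Let $K'/K$ be a finite Galois extension splitting $T$. Let $O$ be a valuation ring of $K'$ over the given divisor, with uniformizer $t$. Let $w$ be the valuation of $K'(F)$ given by the special fiber of $W_O$. The family is log smooth and the coefficients of $\Delta_W$ are less than one. Hence, among divisorial valuations centered on the special fiber, $w$ is the unique minimizer of the log discrepancy divided by the value on $t$.

A crepant birational self-map of $(F,\Delta)_{K'}$ multiplies a generating log pluricanonical form by an element of $K'^*$. This changes the above ratio by an additive constant, so the map preserves $w$. In particular, every $\varphi\in T$ preserves $w$.

An element $\sigma$ of the inertia group acts trivially on the residue field of $w$. Therefore so does $g=\varphi^{-1}\sigma(\varphi)\in G(K')$. As $g$ also fixes $t$, it acts trivially on the graded ring of $w$. An automorphism of finite order with this property is the identity in characteristic zero. Hence $\sigma(\varphi)=\varphi$, which proves the claim.

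By purity of the branch locus, the Galois action on $T$ factors through $\pi_1^{\text{\'et}}(U)$. This group is topologically finitely generated and $|T|$ is fixed. So one finite Galois extension $K''$ splits all the sets $T$. Step 2 follows because $H^1(\Gal(K''/K),G(K''))$ is finite.

\medskip\noindent\textit{Step 3:} We conclude.

\medskip
The $\phi$-exceptional divisors belong to the finite set of exceptional divisors over $(Z,\Delta_Z)$ of log discrepancy at most one. Their coefficients in $N_\sigma(L)$ lie in $[0,v]\cap\frac1r\mathbb Z$. Adding this subset and these coefficients to the triple still leaves finitely many isomorphism classes. An isomorphism between the data of $L$ and of $L'$ induces a pseudo-automorphism of $(F,\Delta)$ taking $[L]$ to $[L']$.
\end{proof}

\section{The cone conjecture for the generic fiber}\label{sec:gen}

\subsection{The Hermite inequality}
Let $\E(F)$ be the set of nonzero classes in $\Be(F)$ that are classes of integral Weil divisors.

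\begin{definition}
A $\qq$-factorial klt projective variety $F$ of dimension $n$ over $K$ \emph{satisfies the Hermite inequality} if there is a $c>0$ with the following property. For every big class $H$ there is an $E\in\E(F)$ with
\[
c\,\vol(H)^{1/n}E\preceq H .
\]
By convention, a point satisfies it.
\end{definition}

It is enough to test rational classes $H$. The property is invariant under SQMs.

\begin{theorem}\label{thm:hermite}
Let $(F,\Delta)$ be a CY pair over $K$ and $\Gamma=\PsAut(F,\Delta)$. The following are equivalent:
\begin{enumerate}
\item $F$ satisfies the Hermite inequality;
\item $\Be(F)=\Gamma\cdot\Pi$ for a rational polyhedral cone $\Pi$;
\item $\Me(F)=\Gamma\cdot\Pi$ for a rational polyhedral cone $\Pi$;
\item $F$ satisfies the Hermite inequality with $E\in\E(F)\cap\Me(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cover} shows that (2) implies (3), and (4) clearly implies (1). Assume (3), and let $M_j$ be integral generators of $\Pi$. For $H$ big, write $P_\sigma(H)=\sum t_j\gamma M_j$. Then
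\[
\vol(H)=\vol(P_\sigma(H))\leq(\max t_j)^n\vol\Big(\sum M_j\Big).
\]
The term with the largest coefficient gives (4).

Now assume (1). For a pseudo-effective class $H$, define
\[
m(H)=\sup\Big\{\sum t_j \;\Big|\; t_j\geq0,\ E_j\in\E(F),\ \sum t_jE_j\preceq H\Big\}.
\]
Only finitely many elements of $\E(F)$ have degree below a given bound, so $m$ is finite. It is homogeneous and superadditive, hence concave. By (1), we have $m\geq c\vol^{1/n}$.

\medskip\noindent\textit{Claim:} Every big class can be written as $H=\sum_{j=1}^kt_jE_j$, with $t_j>0$, $E_j\in\E(F)$ and $m(\sum E_j)\leq\rho(F)$.

\begin{proof}[Proof of the Claim]
In the definition of $m(H)$ we may take the $E_j$ linearly independent. Indeed, a linear relation can be used to remove one term without decreasing $\sum t_j$. Along a subsequence of a maximizing sequence, each $E_j$ is either constant or has degree tending to infinity. In the second case $t_j\to0$. In the limit we get
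\[
H=\sum_{j=1}^kt_jE_j+Q,\qquad \sum t_j=m(H),\qquad t_j>0,\qquad k\leq\rho(F),
\]
with $Q$ pseudo-effective.

Since $H$ is an interior point, there is a linear function $\ell\geq m$ on the pseudo-effective cone with $\ell(H)=m(H)$. It is at least $1$ on $\E(F)$, and $\ell(Q)\geq0$. It follows that $\ell(E_j)=1$ for all $j$ and $\ell(Q)=0$. In particular $m(\sum E_j)\leq k$. It remains to show that $Q=0$.

Since $\ell$ is positive on prime divisors, $N_\sigma(Q)=0$. So $Q$ lies in the closed movable cone. Choose an ample class $A\preceq H$. If $D$ is movable and $D'$ is its free part on a resolution $\mu$, then
\[
\vol(A+sD)\geq(\mu^*A+sD')^n\geq ns\,A^{n-1}\cdot D .
\]
By continuity the outer inequality holds for $D=Q$. Thus, for all $s>0$,
\[
ns\,A^{n-1}\cdot Q\leq\vol(H+sQ)\leq\big(\ell(H+sQ)/c\big)^n=\big(\ell(H)/c\big)^n .
\]
Hence $A^{n-1}\cdot Q=0$, and $Q=0$.
\end{proof}

The class $L=\sum E_j$ in the Claim is big. Its volume is at most $(\rho(F)/c)^n$, and the coefficients of $N_\sigma(L)$ are at most $m(L)\leq\rho(F)$. By Proposition~\ref{prop:fin}, these classes form finitely many orbits, with representatives $L_1,\dots,L_s$.

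Let $\Pi$ be generated by the finitely many $E\in\E(F)$ with $E\preceq L_i$ for some $i$. Then $\Gamma\cdot\Pi$ contains the big cone. By Theorem~\ref{thm:loo} it contains $\Be(F)$. As $\Pi\subseteq\Be(F)$, this proves (2).
\end{proof}

\subsection{Transporting the inequality}

\begin{lemma}\label{lem:descend}
Let $(F,\Delta)$ be a CY pair over $K$. Then $F$ satisfies the Hermite inequality if one of the following varieties does:
\begin{enumerate}
\item a terminalization of $(F,\Delta)$;
\item a small $\qq$-factorialization of $F_{\Kb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), apply Theorem~\ref{thm:hermite}(4) to the pullback of $H$ and push forward. A nonzero movable class has nonzero pushforward, by the negativity lemma.

In case (2), choose a finite extension $K'/K$ over which the $\qq$-factorialization $F'$ and generators of its lattice of Weil classes are defined. A class that is effective over $\Kb$ is effective over $K'$, by averaging conjugates. So $F'$ satisfies the inequality over $K'$. The morphism $\nu\colon F'\to F$ contracts no divisor, so $\nu_*\E(F')\subseteq\E(F)$. Apply the inequality to $\nu^*H$ and push forward.
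\end{proof}

\begin{lemma}\label{lem:fiber}
Let $(G,\Theta)$ be a CY pair over $K$, and let $f\colon G\to Z$ be a contraction with generic fiber $F$. If $G$ satisfies the Hermite inequality, then so does $F$, as a variety over $K(Z)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be as in Theorem~\ref{thm:hermite}(2). Choose effective Weil divisors $P_j$ generating it, and put $L=\sum P_j$. Let $M$ be the pullback of an ample divisor on $Z$.

Consider the elements $\gamma\in\PsAut(G,\Theta)$ with $M\in\gamma\Pi$. The map $f\circ\gamma$ is the ample model of $\gamma^{-1}M\in\Pi$, so it belongs to a finite list. Two SQMs of $G$ on which the same map is regular have generic fibers that are isomorphic in codimension one. Therefore $\vol((\gamma L)|_F)$ takes finitely many values. Let $v$ be the largest.

Let $H$ be a big effective $\qq$-divisor on $F$, with closure $\overline H$ in $G$. By Theorem~\ref{thm:loo}(2), the cone spanned by $\overline H$ and $M$ is covered by finitely many translates of $\Pi$. One of them, say $\gamma\Pi$, contains $\overline H+sM$ for all large $s$. Being closed, it also contains $M$.

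Restricting to $F$, we get $H\equiv\sum t_j(\gamma P_j)|_F$ with $t_j\geq0$. Discard the numerically trivial terms. The remaining classes $(\gamma P_j)|_F$ lie in $\E(F)$, and $\vol(H)\leq(\max t_j)^{\dim F}v$. The term with the largest coefficient gives the inequality.
\end{proof}

\subsection{Reduction to the shadow}
Let $(F,\Delta)$ be a CY pair over $K=\cc(S)$, with $S$ projective. Choose a smooth projective variety $W\to S$ with function field $K(F)$, and let $W\dashrightarrow R$ be its MRC fibration. The shadow of $F$ is the shadow of $W\to S$.

\begin{theorem}\label{thm:generic}
The shadow $I$ of $F$ is a very general fiber of a rational fibration of $R$, and $\kappa(I)=0$. If a minimal model of $I$ satisfies the Hermite inequality, then so does $F$.
\end{theorem}

\begin{proof}
We use induction on $(\dim W,\dim S)$, ordered lexicographically. The case $\dim F=0$ is trivial. By Lemma~\ref{lem:descend}(1), we may replace $(F,\Delta)$ with a terminalization.

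The dimension of the geometric MRC base does not decrease under finite covers. Choose a finite quasi-\'etale cover $F_1\to F$ for which it is maximal, allowing an extension of constants. Passing to the Galois closure, we may assume that the cover is Galois. Theorem~\ref{thm:quoted}(1), applied to $F_1$, gives a quasi-\'etale cover
\[
\nu\colon P\times\tilde Y\to F_1\to F .
\]
Let $p$ and $q$ be the two projections. Replace $P$ and $\tilde Y$ with small $\qq$-factorializations. We take everything to be defined over a finite extension $K'$ of $K$, as in the proof of Lemma~\ref{lem:descend}(2). The morphism $\nu$ contracts no divisor.

\medskip\noindent\textit{Case 1:} We assume that $\dim P>0$.

\medskip
The Galois group of $F_1/F$ acts birationally on the MRC base of $F_1$. Taking the quotient, we obtain a rational fibration $\psi\colon F\dashrightarrow Y$ over $K$. By the maximality of $F_1$, its general geometric fibers are the images of the fibers of $q$. So $\psi\circ\nu=u\circ q$ for a generically finite map $u\colon\tilde Y\dashrightarrow Y$.

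Let $M$ be the strict transform on $F$ of a general very ample divisor on $Y$. The divisor $\nu^*M$ does not dominate $\tilde Y$, so it is pulled back from $\tilde Y$. Hence $\kappa(M)=\dim Y$, and $\psi$ is birational to the Iitaka fibration of the movable divisor $M$. After replacing $F$ with an SQM and $Y$ with a birational model, we may therefore assume that $\psi$ is a good fibration. In particular, $Y$ underlies a CY pair over $K$. We identify divisors on the SQMs of $F$, so $\nu_*$ and $\nu^*$ are still defined.

The fibers of $\psi$ are rationally connected. By \cite{GHS}, the total spaces of $F$ and $Y$ have the same MRC base, so $F$ and $Y$ have the same shadow. The theorem holds for $Y$ by induction. It remains to show that the Hermite inequality passes from $Y$ to $F$.

Put $n=\dim F$, $a=\dim P$ and $b=\dim\tilde Y$. Let $H$ be a big rational class on $F$. Since $H^1(P,\mathcal O_P)=0$, we can write $\nu^*H=p^*H_P+q^*H_{\tilde Y}$. Then $\vol(H)$ is a fixed multiple of $\vol(H_P)\vol(H_{\tilde Y})$. So, for a constant $c_1>0$, either
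\[
\vol(H_P)^{1/a}\geq c_1\vol(H)^{1/n},
\]
or $b>0$ and
\[
\vol(H_{\tilde Y})^{1/b}\geq c_1\vol(H)^{1/n}.
\]

Suppose that the first inequality holds. The variety $P$ satisfies the Hermite inequality, by Theorems~\ref{thm:quoted}(3) and~\ref{thm:hermite}. If $sE\preceq H_P$ with $E\in\E(P)$, then $s\,\nu_*p^*E\preceq(\deg\nu)H$. Since $\nu_*p^*E\in\E(F)$, we are done.

Suppose that the second inequality holds. Choose $k$ large and divisible, and a resolution $\hat Y\to\tilde Y$ of both $u$ and $|kH_{\tilde Y}|$. Let $D$ be a general member of the free part, and $\tilde D$ its image on $\tilde Y$. We may assume that $\vol(D)\geq\frac12k^b\vol(H_{\tilde Y})$. Put $H_Y=\frac1ku_*D$. From $u^*u_*D\geq D$ we get
\[
\vol(H_Y)\geq c_2\vol(H_{\tilde Y}),
\]
with $c_2>0$ independent of $H$.

Over a dense open subset of $Y$, the map $u$ is finite and the fibers of $\psi$ are integral images of fibers of $q$. Every component $D'$ of $D$ meets the preimage of this open set. As $\psi$ is a good fibration, $\psi^*(u(D'))$ is a prime divisor, and it is a component of $\nu_*q^*\tilde D$. Consequently
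\[
\psi^*H_Y\preceq\frac{\deg u}{k}\,\nu_*q^*\tilde D\preceq(\deg u)(\deg\nu)H .
\]
Apply the Hermite inequality to $H_Y$ and pull back by $\psi$. A fixed multiple of $\psi^*\E(Y)$ lies in $\E(F)$, so Case 1 is complete.

\medskip\noindent\textit{Case 2:} We assume that $\dim P=0$ and that $W$ is not uniruled.

\medskip
Since $P$ is a point, $\Delta=0$, and so $F$ is terminal with $K_F\sim_\qq0$. We have $R=W$, so $I$ is a very general fiber of $W\to S$. Hence $\kappa(I)=0$, and a small $\qq$-factorialization of $F_{\Kb}$ is abstractly isomorphic to a minimal model of $I$. Lemma~\ref{lem:descend}(2) applies.

\medskip\noindent\textit{Case 3:} We assume that $\dim P=0$ and that $W$ is uniruled.

\medskip
Again $F$ is terminal with $K_F\sim_\qq0$. Let $W'$ be a good minimal model of $W$ over $S$. There is a contraction $f\colon W'\to S'$, with $S'\to S$ birational, such that $K_{W'}\sim_\qq f^*D$. Its generic fiber is an SQM of $F$, so we may assume that it is $F$.

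As $W'$ is terminal and uniruled, $D$ is not pseudo-effective. Let $A$ be ample on $S'$, and let $\tau>0$ be the least number such that $D+\tau A$ is pseudo-effective. It is rational by \cite[Theorem 4.1]{Amb05} and \cite[Corollary 1.1.7]{BCHM}. For $k\gg0$, take a general $A'\in|kA|$ and put $\Theta=\frac\tau kf^*A'$. The pair $(W',\Theta)$ is klt, and $K_{W'}+\Theta$ is pseudo-effective.

Let $(W'',\Theta'')$ be a good minimal model of this pair, with canonical model $g\colon W''\to T$. Since $D+\tau A$ is not big,
\[
\dim T<\dim S .
\]
The divisor $K_{W'}+\Theta$ is $\qq$-linearly equivalent to the pullback of an effective divisor on $S'$. So $W'\dashrightarrow W''$ is an isomorphism over a dense open subset of $S'$. The fibers of $f$ over this subset are complete subvarieties of $W''$ on which $K_{W''}+\Theta''$ is trivial. They are therefore contracted by $g$. Let $(G,\Theta_G)$ be the generic fiber of $g$, which is a CY pair over $\cc(T)$.

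\medskip\noindent\textit{Claim:} $G$ and $F$ have the same shadow.

\begin{proof}[Proof of the Claim]
Let $G_t$ be a very general fiber of $g$. Let $P'\times Y'\to G_t$ be a cover as in Theorem~\ref{thm:quoted}(1), for the boundary $\Theta''|_{G_t}$. The pullback of $\Theta''$ is numerically trivial on a general $\{x\}\times Y'$. The map to $S'$ is given by sections of a multiple of $\Theta''$, so it contracts $\{x\}\times Y'$.

Thus the fiber of $f$ through a general point of $G_t$ lies in $G_t$ and contains the image of a general $\{x\}\times Y'$. As $P'$ is rationally connected, $P'\times Y'\dashrightarrow R$ factors through $Y'$. So that fiber has the same image in $R$ as $G_t$.
\end{proof}

The total space has not changed and the base is smaller, so the theorem holds for $G$ by induction. It remains to show that the Hermite inequality passes from $G$ to $F$.

The divisor $\Theta_G$ is movable and is disjoint from the general fiber of $f$. So its Iitaka fibration is the map induced by $f$. On an SQM of $G$, obtained without modifying the general fiber, this map becomes a contraction with generic fiber $F$. Lemma~\ref{lem:fiber} finishes the proof.
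\end{proof}

\section{The cone conjecture in arbitrary relative dimension}\label{sec:rel}

Let $f\colon(X,\Delta)\to S$ be as in Conjecture~\ref{conj}. Let $(F,\Delta_F)$ be its generic fiber, $K=\cc(S)$ and $\Gamma=\PsAut(X/S,\Delta)$. The first lemma is taken from the proof of the main theorem of \cite{MS24}; we include an argument.

\begin{lemma}\label{lem:index}
The group $\Gamma$ has finite index in $\PsAut(F,\Delta_F)$.
\end{lemma}

\begin{proof}
An element $g\in\PsAut(F,\Delta_F)$ multiplies a generating log pluricanonical form by some $h\in K^*$. On a general closed fiber, the associated volume form has finite integral. So $|h|=1$ on a dense open subset of $S$, and $h$ is constant. Since $K_X+\Delta$ is pulled back from $S$, it follows that $g$ preserves all log discrepancies of $(X,\Delta)$.

Hence $g$ permutes the prime divisors of a terminalization $X'\to X$, preserving their images in $S$. It preserves the set of horizontal exceptional divisors. Each vertical divisor has a finite orbit, because only finitely many prime divisors have a given proper image in $S$. The subgroup fixing each vertical exceptional divisor therefore has finite index, and it lies in $\Gamma$.
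\end{proof}

Let $A=\Aut^0(F,\Delta_F)$. For a divisor $D$ on $F$ and $a\in A(K)$, put $\varphi_D(a)=a_*D-D\in\Pic^0(F)_\rr$. This is additive in both arguments, and it depends only on the numerical class of $D$. So every $h\in N^1(F)$ defines a linear map $\varphi_h\colon A(K)\otimes\rr\to\Pic^0(F)_\rr$.

\begin{lemma}\label{lem:translate}
If $D$ and $D'$ are effective $\rr$-divisors on $F$ with the same class $h$, then $D-D'$ lies in the image of $\varphi_h$.
\end{lemma}

\begin{proof}
By averaging over Galois conjugates, we may work over $\Kb$. Let $o\colon A\to F$ be the orbit map of a general point. By Theorem~\ref{thm:quoted}(2), $o^*$ is an isomorphism on $\Pic^0\otimes\rr$. Pulling back by $o$, we may therefore assume that $F=A$.

Let $A_0$ be the identity component of the common stabilizer of the components of $D$. Then $D$ is pulled back from an ample $\rr$-divisor on $A/A_0$. The components of $D'$ are nef, so they are numerically trivial on $A_0$. Hence they are also pulled back from $A/A_0$, and $D-D'\in\Pic^0(A/A_0)_\rr$.

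An ample real class on $A/A_0$ defines an invertible element of $\operatorname{Hom}(A/A_0,\Pic^0(A/A_0))\otimes\rr$, because the associated Hermitian form is positive definite. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:spread}
If $F$ satisfies the Hermite inequality, then Conjecture~\ref{conj} holds for $(X/S,\Delta)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:hermite} and Lemma~\ref{lem:index}, we have $\Be(F)=\Gamma\cdot\Pi_F$ for a rational polyhedral cone $\Pi_F$. Choose effective Weil divisors $P_j$ on $X$ whose restrictions generate $\Pi_F$.

Let $V\subseteq N^1(X/S)$ be the span of the vertical divisors. It is a rational subspace. It is contained in $\Be(X/S)$, since every vertical prime divisor lies in the pullback of an effective Cartier divisor on $S$. Taking closures of divisors gives a linear map $\Pic(F)_\rr\to N^1(X/S)/V$.

An element $a\in A(K)\cap\Gamma$ acts on $N^1(X/S)/V$ by
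\[
D\mapsto D+\lambda_a(D|_F),
\]
where $\lambda_a\colon N^1(F)\to N^1(X/S)/V$ is induced by $h\mapsto\varphi_h(a)$. The maps $\lambda_a$ depend additively on $a$ and take Weil classes to Weil classes. So they form a lattice $\Lambda$ in their real span $\Lambda_\rr$.

Choose $a_1,\dots,a_s\in A(K)\cap\Gamma$ such that the $\lambda_{a_i}$ are the vertices of a fundamental parallelepiped for $\Lambda$. Put
\[
\Pi=V+\sum_{i,j}\rr_{\geq0}\,a_{i*}P_j\subseteq\Be(X/S).
\]
This is a rational polyhedral cone.

Let $D$ be an effective $\rr$-divisor on $X$. After applying an element of $\Gamma$, its class $h$ on $F$ equals $\sum t_j[P_j|_F]$ with $t_j\geq0$. The subgroup $A(K)\cap\Gamma$ has finite index in $A(K)$. So Lemma~\ref{lem:translate} gives $\lambda\in\Lambda_\rr$ with
\[
D\equiv\sum t_jP_j+\lambda(h)\pmod V .
\]
Write $\lambda=\lambda_b+\sum\theta_i\lambda_{a_i}$, where $b\in A(K)\cap\Gamma$, $\theta_i\geq0$ and $\sum\theta_i=1$. Then
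\[
b^{-1}_*D\equiv\sum_{i,j}\theta_it_j\,a_{i*}P_j\pmod V .
\]
Thus $\Be(X/S)=\Gamma\cdot\Pi$, and Lemma~\ref{lem:cover} applies.
\end{proof}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\kappa(I)=0$ by Theorem~\ref{thm:generic}. If a minimal model of $I$ satisfies the cone conjecture, then it satisfies the Hermite inequality, by Theorem~\ref{thm:hermite}. So does $F$, by Theorem~\ref{thm:generic}, and Proposition~\ref{prop:spread} applies. The conjecture for $I$ is trivial if $\dim I\leq1$. It is known for surfaces \cite{Kaw97,Tot10} and for abelian varieties \cite{PS12}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
The shadow is a point, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
We may assume that $(X,\Delta)$ has a minimal model $(X',\Delta')$. Let $X'\to S$ be its canonical model. Every other minimal model is an SQM of $X'$ over $S$.

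By Theorem~\ref{thm:generic}, the shadow $I$ of $X'\to S$ is a very general fiber of a rational fibration of $R$, with $\kappa(I)=0$. The easy addition inequality gives $\kappa(R)\leq\dim R-\dim I$. Hence $\dim I\leq2$, and Theorem~\ref{thm:main} gives finitely many orbits of chambers.
\end{proof}

\section{Addendum: The remaining case}

We have not proved the cone conjecture in general. Theorem~\ref{thm:main} says nothing when $S$ is a point and $X$ is terminal with $K_X\equiv0$, because $X$ is then its own shadow. In particular, it does not settle the conjecture for an arbitrary Calabi--Yau threefold.

Under Assumption~\ref{gmm}, this is the only case left. By Theorems~\ref{thm:main} and~\ref{thm:hermite}, Conjecture~\ref{conj} for all pairs and all bases is equivalent to the Hermite inequality for complex projective $\qq$-factorial terminal varieties with numerically trivial canonical class.

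\end{document}
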